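\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fix}{\mathrm{Fix}}

\title{A short proof of the hitchhiking formula\\ for a population of varying size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smadi determined the frequency of a neutral allele at the end of a selective sweep in a two-locus birth-and-death process with competition and recombination. For a sweep started by one mutant, her proof treats weak and strong recombination separately, and the weak regime requires a detailed study of genealogies. We give one short argument that covers all recombination probabilities. It is self-contained and rests on Dynkin's formula, Doob's inequality and two linear identities between the growth rates. The same tools give her theorem on sweeps from standing variation.
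\end{abstract}

\section{Model and results}

We use the model of Smadi \cite{S}. Each individual carries a selected allele $\alpha\in\{A,a\}$ and a neutral allele $\beta\in\{b_1,b_2\}$. A bar denotes the other allele at the same locus. Let $n_{\alpha\beta}$ be the number of individuals of type $\alpha\beta$, and let $n_\alpha=n_{\alpha b_1}+n_{\alpha b_2}$. The number $n_{\alpha\beta}$ increases and decreases by one at the respective rates
\begin{equation}\label{rates}
f_\alpha n_{\alpha\beta}+rf_Af_a\,
\frac{n_{\bar\alpha\beta}n_{\alpha\bar\beta}-n_{\alpha\beta}n_{\bar\alpha\bar\beta}}{f_An_A+f_an_a}
\qquad\text{and}\qquad
\Big(D_\alpha+C_{\alpha A}\frac{n_A}{K}+C_{\alpha a}\frac{n_a}{K}\Big)n_{\alpha\beta}.
\end{equation}
Here $r\in[0,1]$ is the recombination probability and $K\to\infty$ is the carrying capacity. The parameters $f_\alpha$, $D_\alpha$, $C_{\alpha\alpha'}$ are fixed and nonnegative. Put
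\[
\gamma_\alpha=f_\alpha-D_\alpha,\qquad
\bar n_\alpha=\gamma_\alpha/C_{\alpha\alpha},\qquad
S_{\alpha\bar\alpha}=\gamma_\alpha-C_{\alpha\bar\alpha}\bar n_{\bar\alpha},\qquad S=S_{aA}.
\]
As in \cite[Assumption 1]{S}, we assume throughout that
\[
\gamma_A,\ \gamma_a,\ C_{AA},\ C_{aa}>0\qquad\text{and}\qquad S_{Aa}<0<S .
\]

Let $X_t$ and $Y_t$ be the numbers of $A$- and $a$-individuals, and set $x=X/K$, $y=Y/K$. Let $P_t$ and $Q_t$ be the proportions of $b_1$ among the $A$- and the $a$-individuals. A proportion keeps its last value when its class dies out. Define
\[
T=\inf\{t:X_t=0\},\qquad \Fix=\{T<\infty,\ Y_T>0\}.
\]
Initial states are deterministic and depend only on $K$.

\begin{theorem}[Hard sweep]\label{hard}
Suppose that $Y_0=1$, $Q_0=1$, $x_0\to z_A>0$ and $P_0\to p$. Then
\[
\lim_{K\to\infty}\ \sup_{r\in[0,1]}\
\E\Big[\one_{\Fix}\,\big|Q_T-p-(1-p)K^{-rf_a/S}\big|\Big]=0 .
\]
\end{theorem}

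This contains the main theorem of \cite{S} (Theorem 2 there), in which $z_A=\bar n_A$, $p=z_{Ab_1}/z_A$ and $r=r_K$. Indeed, with $\rho_K=1-\exp(-f_ar_K\log K/S)$,
\[
p+(1-p)K^{-r_Kf_a/S}=(1-\rho_K)+\rho_Kp .
\]
This is the value stated in \cite{S} for the weak regime $\limsup r_K\log K<\infty$. In the strong regime $r_K\log K\to\infty$ it tends to $p$, the value stated for that regime. Markov's inequality gives convergence in probability in both.

For the second theorem, introduce the per capita growth rates and the share of $A$ among the gametes:
\[
g_\alpha=\gamma_\alpha-C_{\alpha A}x-C_{\alpha a}y,\qquad w=\frac{f_Ax}{f_Ax+f_ay}.
\]
Let $(\hat x,\hat y)$ solve $\dot x=xg_A$, $\dot y=yg_a$ from $(z_A,z_a)$, and let $\hat w$ be the value of $w$ along this solution. Put
\[
\hat\lambda=rf_a\hat w,\qquad \hat\mu=rf_A(1-\hat w),\qquad
F(r)=\int_0^\infty\hat\lambda_t\,e^{-\int_0^t(\hat\lambda+\hat\mu)}\,dt .
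\]

\begin{theorem}[Soft sweep]\label{soft}
Suppose that $(x_0,y_0,P_0,Q_0)\to(z_A,z_a,p,q)$ with $z_A,z_a>0$. Then $\P(\Fix)\to1$ and
\[
\lim_{K\to\infty}\ \sup_{r\in[0,1]}\
\E\Big[\one_{\Fix}\,\big|Q_T-pF(r)-q(1-F(r))\big|\Big]=0 .
\]
\end{theorem}

This is Theorem 1 of \cite{S}. (The case $z_A=0$ is trivial, since then $T=0$ and $F=0$ in the setting of \cite{S}.)

\paragraph{Previous work.}
The hitchhiking effect was first computed for a deterministic sweep by Maynard Smith and Haigh \cite{MSH}; see also Ohta and Kimura \cite{OK}. Rigorous approximations of the genealogy in a random sweep at constant population size are due to Schweinsberg and Durrett \cite{SD} and to Etheridge, Pfaffelhuber and Wakolbinger \cite{EPW}.

For the model \eqref{rates}, the only proof of both regimes that I know is the original one \cite{S}. It starts from Champagnat's three-phase description of an invasion \cite{C}, which uses couplings with branching processes, a deterministic limit and large deviations. It treats the strong regime by second-moment estimates. For the weak regime it adapts \cite{SD}: it conditions on invasion, follows two lineages backward in time, and estimates moments and covariances of the upcrossing numbers of the non-Markov process $Y$. Brink-Spalink and Smadi \cite{BS} extended this genealogical analysis of the weak regime to two neutral loci. Bansaye, Erny and M\'el\'eard \cite{BEM} obtained invasion times that are much more precise than those needed here.

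\paragraph{What is new.}
The contribution is the proof. It uses no genealogies, conditioned processes, couplings or large deviations, and it quotes no result about the model. It has two ideas.
\begin{enumerate}
\item Two linear combinations of $\log X$ and $\log Y$ give the timetable of the whole sweep up to $o(\log K)$. The first has a drift bounded away from zero. The second has drift $S+O(y)$ whatever the value of $x$, so we never have to show that the residents stay near equilibrium.
\item The noise in $Q$ matters only while $Y$ is small, which is during an arbitrarily small fraction $\eps$ of the growth period. Let $R=rf_a(\log K)/S$. During that initial time $Q$ moves by at most $\eps R$ on average, and recombination then damps the displacement by a factor at most $e^{-R/2}$. Since $Re^{-R/2}\le1$, the effect is at most $\eps$ for every $r$. The early fluctuations therefore need no further analysis, and the regimes need not be separated.
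\end{enumerate}
As a by-product, Theorem \ref{hard} does not require $z_A=\bar n_A$. For $z_A=\bar n_A$, the uniformity in $r$ could also be deduced from \cite{S} by taking subsequences. We do not recover the genealogical information of \cite{S,BS}.

Several ingredients are borrowed. The equations for $P$ and $Q$, rederived in Section \ref{neutral}, are Proposition 1 of \cite{S}, where the decay of $Q-P$ is also used. The first combination of logarithms is of the kind Volterra \cite{V} used to prove competitive exclusion. Viewing sweeps on a logarithmic scale is standard; see for example \cite{DM,BHTW}.

\paragraph{Conventions.}
We write $\ell=\log K$ and take $K$ large. The constant $C$ may change from line to line. It and all bounds $O(\cdot)$, $o(\cdot)$ are deterministic, and uniform in time and in $r$.

We will stop the chain at a bounded stopping time $\zeta$, up to which it stays in a finite set. For a function $\varphi$ of the state, let $L\varphi$ be the sum over all possible jumps of rate $\times$ increment of $\varphi$. Let $\Gamma\varphi$ be the same sum with squared increments. By Dynkin's formula,
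\[
M^\varphi_t=\varphi_{t\wedge\zeta}-\varphi_0-\int_0^{t\wedge\zeta}L\varphi
\]
is a martingale, and $\langle M^\varphi\rangle_t=\int_0^{t\wedge\zeta}\Gamma\varphi$. We use Doob's inequality in the form $\E\sup_tM_t^2\le4\E\langle M\rangle_\infty$.

\section{The population sizes}

Summing \eqref{rates} over $\beta$ shows that $(X,Y)$ is a Markov chain whose law does not depend on $r$. Class $\alpha$ has per capita birth rate $f_\alpha$ and per capita death rate $d_\alpha=f_\alpha-g_\alpha$. With $\kappa=C_{aA}/C_{AA}$, direct substitution gives the two identities
\begin{align}
h:=\gamma_Ag_a-\gamma_ag_A&=C_{AA}S\,x+C_{aa}|S_{Aa}|\,y,\label{id1}\\
g_a-\kappa g_A&=S+(\kappa C_{Aa}-C_{aa})\,y.\label{id2}
\end{align}

Take initial states as in either theorem. The drift of $x+y$ is $xg_A+yg_a$. Fix $m\in(0,1/2)$ so small that this drift is nonnegative when $x+y\le2m$ and nonpositive when $x+y\ge1/m$, and that $x_0+y_0\in[2m,1/m]$ for large $K$. This is possible because $\gamma_\alpha,C_{\alpha\alpha}>0$. Call $\{m<x+y<2/m\}$ the \emph{band}. In the band all per capita rates are bounded, and \eqref{id1} gives constants with
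\[
0<c_1\le h\le c_2 .
\]
Set $B=2(\gamma_A+\gamma_a)/c_1$ and
\[
\zeta=B\ell\wedge\inf\{t:\ X_tY_t=0\ \text{ or }\ (x_t,y_t)\text{ is outside the band}\}.
\]
We measure the rarity of the two alleles by
\[
u=\ell-\log(X\vee1),\qquad v=\ell-\log(Y\vee1),\qquad\text{and put}\quad W=\gamma_au-\gamma_Av .
\]
In the band, $-C\le u,v\le\ell$ and $\min(u,v)\le C$. Hence the positive and negative parts of $W$ satisfy
\begin{equation}\label{parts}
\gamma_au=W^++O(1),\qquad \gamma_Av=W^-+O(1).
\end{equation}

\begin{lemma}\label{logs}
There are events $\Omega_K$, determined by $(X,Y)$, with $\P(\Omega_K)\to1$, on which:
\begin{enumerate}
\item[(a)] $(x_t,y_t)$ is in the band for all $t\le\zeta$;
\item[(b)] for all $t\le\zeta$,
\[
u_t=u_0-\int_0^tg_A+o(\ell),\qquad v_t=v_0-\int_0^tg_a+o(\ell),\qquad W_t=W_0+\int_0^th+o(\ell);
\]
\item[(c)] $X_\zeta Y_\zeta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
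(a) Let $\varphi$ be the squared distance from $x+y$ to $[2m,1/m]$. As a function of $x+y$ it has a $2$-Lipschitz derivative, and $\varphi'\cdot(xg_A+yg_a)\le0$. In the band, $x+y$ jumps by $\pm1/K$ at total rate $O(K)$, so Taylor's formula gives $L\varphi\le C/K$. Thus $\E\varphi_\zeta\le C\ell/K$. Since $\varphi\ge m^2$ outside the band, (a) fails with probability $O(\ell/K)$.

(b) Let $Z$ be $X$ or $Y$, with per capita birth and death rates $f$ and $d$. Before $\zeta$,
\[
L\log(Z\vee1)=f-d+O(1/Z),\qquad \Gamma\log(Z\vee1)\le C .
\]
By Doob's inequality,
\begin{equation}\label{logerr}
\E\sup_{t\le\zeta}\Big|\log(Z_t\vee1)-\log Z_0-\int_0^t(f-d)\Big|
\le C\sqrt\ell+C\,\E\int_0^\zeta\frac{dt}{Z_t}.
\end{equation}

Let $e_j$ be the expected time that $Z$ spends at $j$ before $\zeta$. We claim that each $e_j$ is bounded in $K$. The numbers of jumps $j\to j+1$ and $j+1\to j$ up to time $\zeta$ differ by at most one. If $d\ge d_0>0$ in the band, taking expectations gives
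\[
d_0(j+1)e_{j+1}\le1+fje_j\qquad(j\ge0),
\]
and the claim follows by induction. Since $S_{Aa}<0$ forces $C_{Aa}>0$, such a $d_0$ exists unless $Z=Y$ and $D_a=C_{aA}=0$. In that case $d=C_{aa}Y/K$, and the same count gives $fje_j\le1+C_{aa}(j+1)^2B\ell/K$, which again proves the claim.

For every fixed $k$ we have $\E\int_0^\zeta dt/Z_t\le e_1+\dots+e_k+B\ell/k$. So the right side of \eqref{logerr} is at most $\xi_K\ell$ for some $\xi_K\to0$. By Markov's inequality, the supremum in \eqref{logerr} is at most $\sqrt{\xi_K}\,\ell$ with probability tending to one. This gives the formulas for $u$ and $v$, and hence the one for $W$.

(c) Let $\Omega_K$ be the event on which (a) and (b) hold. On it,
\[
c_1\zeta\le W_\zeta-W_0+o(\ell)\le(\gamma_A+\gamma_a)\ell+o(\ell),
\]
so $\zeta<B\ell$. By (a) and the definition of $\zeta$, this forces $X_\zeta Y_\zeta=0$.
\end{proof}

For $0<\eps<1/4$, define the deterministic times
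\[
t_*=\ell/S,\qquad t_1=\eps t_*,\qquad t_2=(1-\eps)t_*,\qquad t_3=(1+\eps)t_* .
\]

\begin{lemma}[Timetable of a hard sweep]\label{timetable}
In the setting of Theorem \ref{hard}, for every small enough $\eps$ there is $\eta>0$ such that for large $K$, on $\Omega_K\cap\Fix$, we have $t_3<T=\zeta$ and
\[
\begin{aligned}
X&\ge K^\eta\ \text{ on }[0,t_3], &\qquad x&\le K^{-\eta}\ \text{ on }[t_3,T],\\
Y&\ge K^\eta\ \text{ on }[t_1,T], &\qquad y&\le K^{-\eta}\ \text{ on }[0,t_2].
\end{aligned}
\]
\end{lemma}

\begin{proof}
We argue pathwise. On $\Fix$, $Y$ is positive on $[0,T]$, so $\zeta=T$ by Lemma \ref{logs}(c). The difference $X-Y$ moves by unit steps from a positive to a negative value, so $X_\tau=Y_\tau$ at some time $\tau<T$. By Lemma \ref{logs}(a), $u_\tau$, $v_\tau$ and $W_\tau$ are $O(1)$. Hence $W_t=\int_\tau^th+o(\ell)$, and \eqref{parts} gives
\begin{equation}\label{tent}
\gamma_au_t=\int_\tau^{t\vee\tau}h+o(\ell),\qquad
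\gamma_Av_t=\int_{t\wedge\tau}^\tau h+o(\ell)\qquad(0\le t\le T).
\end{equation}

We now locate $\tau$. Since $h\ge c_1$, \eqref{tent} shows that $y=e^{-v}\le1/\ell$ on $[0,\tau]$, except on a final interval of length $o(\ell)$. Since $y$ is bounded and $\tau\le B\ell$, we get $\int_0^\tau y=o(\ell)$. Integrating \eqref{id2} over $[0,\tau]$ and using Lemma \ref{logs}(b) gives
\[
S\tau=(v_0-v_\tau)-\kappa(u_0-u_\tau)+o(\ell)=\ell+o(\ell),
\]
because $v_0=\ell$ and $u_0=O(1)$. Thus $\tau=t_*+o(\ell)$.

For $t\le t_3\wedge T$, \eqref{tent} now gives $\gamma_au_t\le c_2\eps t_*+o(\ell)$. If $\eps$ is small, this implies $X_t\ge\sqrt K$, and in particular $T>t_3$. Next consider
\[
\gamma_au_t\ \ (t\ge t_3),\qquad \gamma_Av_t\ \ (t\le t_2),\qquad
\gamma_A\log Y_t=\gamma_A(v_0-v_t)\ \ (t\ge t_1).
\]
By \eqref{tent}, each is, up to $o(\ell)$, the integral of $h$ over an interval of length at least $\eps t_*-o(\ell)$. Each is therefore at least $c_1\eps\ell/(2S)$ for large $K$. This gives the other three bounds.
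\end{proof}

\section{The neutral proportions}\label{neutral}

Put $G=Q-P\in[-1,1]$, so that $n_{ab_1}n_{Ab_2}-n_{Ab_1}n_{ab_2}=XYG$. By \eqref{rates}, an $a$-individual is born at rate $f_aY$ and carries $b_1$ with probability $Q-rwG$. Such a birth changes $Q$ by $-rwG/(Y+1)$ on average. A death in class $a$ removes a uniformly chosen member, so it does not change $Q$ on average. Every jump of $Q$ has size at most $2/Y$. The same holds for $P$, with a newborn $A$-individual carrying $b_1$ with probability $P+r(1-w)G$. Therefore, before $\zeta$,
\begin{equation}\label{gen}
LQ=-\lambda G,\qquad LP=\mu G,\qquad \Gamma Q\le C/Y,\qquad \Gamma P\le C/X,
\end{equation}
where
\[
\lambda=rf_aw\,\frac{Y}{Y+1},\qquad \mu=rf_A(1-w)\,\frac{X}{X+1}.
\]
In the band $w\le Cx$ and $1-w\le Cy$, so
\begin{equation}\label{lm}
0\le\lambda\le Cx,\qquad 0\le\mu\le Cy,\qquad 0\le rf_a-\lambda\le C(y+1/Y).
\end{equation}

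\begin{lemma}\label{ode}
Fix $\eta>0$ and put $\delta=K^{-\eta/3}$. There are events $\Omega'_K$ of probability $1-o(1)$ on which, for all $s\le t\le\zeta$:
\begin{enumerate}
\item[(i)] if $X\ge K^\eta$ on $[s,t]$, then $P_t=P_s+\int_s^t\mu G+O(\delta)$;
\item[(ii)] if $Y\ge K^\eta$ on $[s,t]$, then $Q_t=Q_s-\int_s^t\lambda G+O(\delta)$;
\item[(iii)] if both conditions hold, then $G_t=G_s\,e^{-\int_s^t(\lambda+\mu)}+O(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{gen}, the martingales $\int\one_{\{X_{t-}\ge K^\eta\}}\,dM^P_t$ and $\int\one_{\{Y_{t-}\ge K^\eta\}}\,dM^Q_t$ have predictable quadratic variation at most $C\ell K^{-\eta}$. Let $\Omega_K'$ be the event that both stay in $[-\delta,\delta]$. By Doob's inequality it fails with probability $O(\ell K^{-\eta/3})$. On it, (i) and (ii) hold.

For (iii), write $G_{t'}=G_s-\int_s^{t'}(\lambda+\mu)G+H_{t'}$ for $t'\in[s,t]$. Then $H=O(\delta)$ by (i) and (ii). With $\Lambda_{t'}=\int_s^{t'}(\lambda+\mu)$, solving this linear equation gives
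\[
G_t=G_se^{-\Lambda_t}+H_t-\int_s^tH_{t'}\,e^{\Lambda_{t'}-\Lambda_t}\,d\Lambda_{t'} .
\]
The positive measure $e^{\Lambda_{t'}-\Lambda_t}d\Lambda_{t'}$ has mass at most one, which proves (iii).
\end{proof}

\section{Proof of Theorem \ref{hard}}

Fix a small $\eps<1/4$. Take $\eta$ from Lemma \ref{timetable}, and then $\delta$ and $\Omega'_K$ from Lemma \ref{ode}. Put
\[
R=rf_at_*,\qquad \theta=e^{-rf_a(t_2-t_1)}=e^{-(1-2\eps)R},
\]
so that $K^{-rf_a/S}=e^{-R}$. We first work on $\Omega_K\cap\Omega'_K\cap\Fix$, where we may use the timetable and \eqref{lm}.

\medskip\noindent\emph{The resident proportion does not move before $t_2$.}
On $[0,t_2]$ we have $\mu=O(\delta)$. By Lemma \ref{ode}(i), $P_t=P_0+O(\delta\ell)=p+o(1)$ on this interval.

\medskip\noindent\emph{The difference $G$ shrinks by the factor $\theta$ between $t_1$ and $t_2$.}
On $[t_1,t_2]$ we have $\lambda+\mu=rf_a+O(\delta)$. By Lemma \ref{ode}(iii), $G_{t_2}=\theta G_{t_1}+O(\delta\ell)$. Together with the previous step, this gives
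\begin{equation}\label{early}
Q_{t_2}=p+\theta\,(Q_{t_1}-p)+o(1).
\end{equation}

\medskip\noindent\emph{The mutant proportion moves little after $t_2$.}
On $[t_2,t_3]$, Lemma \ref{ode}(iii) gives $|G|\le|G_{t_2}|+O(\delta)\le\theta+O(\delta\ell)$, and $\int_{t_2}^{t_3}\lambda\le2\eps R$. On $[t_3,T]$ we have $\lambda=O(\delta)$. Since $R$ and $T$ are $O(\ell)$, Lemma \ref{ode}(ii) yields
\begin{equation}\label{late}
|Q_T-Q_{t_2}|\le2\eps R\theta+O(\delta\ell^2).
\end{equation}

\medskip\noindent\emph{Conclusion.}
We have $0\le\theta-e^{-R}=\theta(1-e^{-2\eps R})\le2\eps R\theta$. So \eqref{early} and \eqref{late} show that, on $\Omega_K\cap\Omega'_K\cap\Fix$,
\[
\big|Q_T-p-(1-p)e^{-R}\big|\le\theta\,(1-Q_{t_1\wedge\zeta})+4\eps R\theta+o(1).
\]
The variable $1-Q_{t_1\wedge\zeta}$ is nonnegative on the whole probability space. Since $Q_0=1$, Dynkin's formula and \eqref{gen} give
\[
\E\,[1-Q_{t_1\wedge\zeta}]=\E\int_0^{t_1\wedge\zeta}\lambda G\le rf_at_1=\eps R .
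\]
The rest of $\Fix$ has probability $o(1)$, and the error there is at most one. Therefore
\[
\E\Big[\one_{\Fix}\big|Q_T-p-(1-p)e^{-R}\big|\Big]
\le5\eps R\theta+o(1)\le5\eps Re^{-R/2}+o(1)\le5\eps+o(1),
\]
uniformly in $r\in[0,1]$. Let $K\to\infty$ and then $\eps\to0$. \qed

\section{Proof of Theorem \ref{soft}}

It suffices to treat an arbitrary sequence $r=r_K\in[0,1]$. Now $W_0=O(1)$, so on $\Omega_K$ Lemma \ref{logs}(b) gives $W^-=o(\ell)$. By \eqref{parts}, $v=o(\ell)$, and so $Y\ge\sqrt K$ on $[0,\zeta]$. By Lemma \ref{logs}(c), $\Omega_K\subset\Fix$, so $\P(\Fix)\to1$. Moreover, on $\Omega_K$ both $T$ and $\zeta$ equal the stopping time
\[
\sigma=\zeta\wedge\inf\{t:Y_t<\sqrt K\}.
\]
By Lemma \ref{ode}(ii) with $\eta=1/2$, on $\Omega_K\cap\Omega_K'$ we have
\[
Q_T=q-\int_0^\infty\one_{\{t<\sigma\}}\lambda_tG_t\,dt+o(1).
\]
It is therefore enough to prove that
\begin{equation}\label{goal}
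\int_0^\infty\E\Big|\one_{\{t<\sigma\}}\lambda_tG_t-(q-p)\,\hat\lambda_t\,e^{-\int_0^t(\hat\lambda+\hat\mu)}\Big|\,dt\longrightarrow0 .
\end{equation}
We use dominated convergence.

\medskip\noindent\emph{Convergence for fixed $t$.}
Before $\zeta$, the drift $(xg_A,yg_a)$ of $(x,y)$ is Lipschitz and $\Gamma x,\Gamma y\le C/K$. By Doob's inequality and Gronwall's lemma, $(x,y)-(\hat x,\hat y)\to0$ in probability, uniformly on $[0,t\wedge\zeta]$. The functions $\hat x$ and $\hat y$ are positive on $[0,t]$, whereas $x_\zeta=0$ on $\Omega_K$. So with probability tending to one, $\sigma>t$ and $X,Y\ge\sqrt K$ on $[0,t]$. It follows that $w-\hat w$, $\lambda-\hat\lambda$ and $\mu-\hat\mu$ tend to zero in probability, uniformly on $[0,t]$. By Lemma \ref{ode}(iii), the bounded variable inside the expectation in \eqref{goal} tends to zero in probability, and hence in mean.

\medskip\noindent\emph{Domination.}
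Let $V=x\,y^{-\gamma_A/\gamma_a}$ and $c=c_1/(2\gamma_a)$. Before $\sigma$, Taylor's formula gives, for large $K$,
\[
LV=V\Big(g_A-\frac{\gamma_A}{\gamma_a}g_a+O(1/Y)\Big)
=V\Big(-\frac{h}{\gamma_a}+O(K^{-1/2})\Big)\le-cV .
\]
Thus $e^{c(t\wedge\sigma)}V_{t\wedge\sigma}$ is a supermartingale. Since $w\le Cx\le CV$ before $\sigma$, we get $\E[\one_{\{t<\sigma\}}w_t]\le Ce^{-ct}$. Letting $K\to\infty$ gives $\hat w_t\le Ce^{-ct}$ as well. As $\lambda\le f_aw$ and $\hat\lambda\le f_a\hat w$, the integrand in \eqref{goal} is at most $Ce^{-ct}$. This proves \eqref{goal}. \qed

\end{document}
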